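\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Power of Two Choices\\ with Simple Tabulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-choice paradigm, each ball is hashed to two bins and joins the one
with the smaller load. Dahlgaard, Knudsen, Rotenberg, and Thorup [SODA'16]
proved that if $O(n)$ balls are placed in two tables of $n$ bins using simple
tabulation hashing, then the maximum load is $O(\log\log n)$ with probability
$1-O(n^{-\gamma})$ for every constant $\gamma$.

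We give a short, self-contained proof of this theorem. It consists of a
doubling argument, a union bound, and a change of basis. It also gives a better
constant: for keys of $c$ characters, the coefficient of $\lg\lg n$ grows as
$\gamma^{c-1}$, which matches the known lower bound.
\end{abstract}

\section{Introduction}

Suppose that $m=O(n)$ balls arrive one at a time, that two hash functions offer
each ball two bins, and that the ball takes the less loaded one. For fully
random hash functions, Azar et al.~\cite{ABKU} showed that the maximum load is
$\lg\lg n+O(1)$ with high probability. Fully random functions are too large to
store, so one would like a similar guarantee from a practical scheme.

Simple tabulation~\cite{Zobrist} is such a scheme. It splits a key into
$c=O(1)$ characters, looks each of them up in its own random table, and returns
the XOR of the results. It is not $4$-independent, and the hash values of $s$
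keys can determine those of $\Omega(s^c)$ others. Nevertheless, Dahlgaard,
Knudsen, Rotenberg, and Thorup~\cite{DKRT} proved that it keeps the maximum
load at $O(\log\log n)$ with high probability.

\paragraph{Results}
We give a simpler proof of that result, which is the main theorem
of~\cite{DKRT}.

\begin{theorem}\label{thm:main}
Fix a constant $\gamma>0$ and a sequence of $m=O(n)$ distinct keys. Insert the
keys into two tables of $n$ bins by the two-choice paradigm, using independent
simple tabulation hash functions $h_0,h_1$ and breaking ties arbitrarily. With
probability $1-O(n^{-\gamma})$, the maximum load is $O(\log\log n)$. More
precisely, with $k=\ceil{c(\gamma+1)}$, it is at most
\[
  \ceil{8m/n}\cdot\left(4ck^{c-1}\ceil{\lg\lg n}+(2k)^c\right).
\]
\end{theorem}

For fixed $c$ and $m/n$ and large $\gamma$, the coefficient of $\lg\lg n$ is
$O(\gamma^{c-1})$, where the proof in~\cite{DKRT} gives $O(\gamma^{2c+1})$. The
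exponent $c-1$ is optimal: for every constant $q$,
\cite[Observation~3.1]{DKRT} exhibits $n$ keys whose maximum load is at least
$\lfloor q^{c-1}/2\rfloor\lg\lg n-O(1)$ with probability
$\Omega(n^{-2(q-1)(c-1)})$. The separate bound of $\lg\lg n+O(1)$ on the
expected maximum load in~\cite{DKRT} is not treated here.

\paragraph{Alternatives}
The only earlier proof of the high probability bound that we know of is the
original one. It shows that a high load forces a component of the hash graph to
be large or to have large arboricity. Both are ruled out by exploring a
component and encoding a set of independent keys in it. This set may fall into
many pieces joined by dependent keys, and the encoding has to describe those
pieces. The dependent keys are controlled by a counting lemma, which rests on a
lemma about set systems and on a bound from~\cite{DKRTpart} for tuples of keys
with empty symmetric difference.

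Aamand, Knudsen, and Thorup~\cite{AKT} extended the results to $d$ choices and
simplified the analysis of cuckoo hashing that lies behind the expected bound.
They use the high probability bound of~\cite{DKRT} as a black box. Other hash
families for the two-choice paradigm are analyzed in~\cite{Woelfel,RRW,Chen}.

\paragraph{Techniques}
Two changes make the proof short. First, we never bound the components of the
hash graph. Starting at a fullest bin, we grow a set of keys that is at all
times both connected and linearly independent. Dependent keys are counted, but
their edges are never followed. Thus there are no pieces to encode and no need
for arboricity. The only probability we have to estimate is that of $s$ fully
random edges touching few bins.

Second, we show directly that few independent sets span many keys. Group the
keys by their rarest character. A span with many keys contains many from one
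group, so it has a basis with several keys from that group. Groups are small,
so there are few such bases. This replaces the counting lemma of~\cite{DKRT}
and both results beneath it.

Several ingredients are borrowed. From~\cite{DKRT} we take the division of the
input into batches, the growth of a witness from a fullest bin, and the idea
that an independent set rarely spans more than linearly many keys. Our
Lemma~\ref{lem:count} is a variant of their Lemma~4, with a different proof.
Bounding the load through the size and density of subgraphs is the random graph
approach to two choices; see Karp et al.~\cite{KLM} and Reingold et
al.~\cite{RRW}. The partition of $M$ keys into groups of size at most
$M^{1-1/c}$, and the counting behind~\eqref{eq:box}, are due to
P\u{a}tra\c{s}cu and Thorup~\cite[Section~2]{PT}. Ranking characters by
frequency appears in~\cite{Thorup}, and the description of dependent keys is
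from Thorup and Zhang~\cite{TZ}. Everything that we use is proved below.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:whp} proves
Theorem~\ref{thm:main}, apart from the counting lemma, whose proof is in
Section~\ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

We write $\lg$ for $\log_2$ and $[c]$ for $\{0,\dots,c-1\}$. Hidden constants
may depend on $c$, $\gamma$, and the bound on $m/n$.

\subsection{Simple Tabulation}

Keys are elements of $\Sigma^c$, where $c\ge2$ is constant. Hash values are
$r$-bit strings, so $n=2^r$. Given tables
$T_0,\dots,T_{c-1}:\Sigma\to\F_2^r$ with independent uniform entries, the key
$x=(x_0,\dots,x_{c-1})$ is hashed to
$h(x)=T_0[x_0]\oplus\dots\oplus T_{c-1}[x_{c-1}]$.

\paragraph{Notation}
The \emph{position characters} of $x$ are the $c$ pairs $(i,x_i)$. We identify
$x$ with the indicator vector of these pairs in $\F_2^{[c]\times\Sigma}$. A set
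of keys is \emph{independent} if its vectors are linearly independent. This
notion does not involve the hash functions.

\paragraph{Dependent keys}
Under this identification, $h$ is a uniformly random linear map to $\F_2^r$.
Such a map takes independent uniform values on any basis. Hence the keys of an
independent set have independent uniform hash values.

When a set $X$ of keys is fixed and $S\subseteq X$, we write $\spn S$ for the
set of keys of $X$ in the linear span of $S$. Every position character of a key
in $\spn S$ occurs in some key of $S$. This leaves at most $|S|$ options in
each position, so
\begin{equation}\label{eq:box}
  |\spn S|\le |S|^c,
  \qquad\text{and}\qquad
  |\spn S|\le |S|^{c-1}\ \text{ if all keys of $S$ share a position character.}
\end{equation}

\subsection{Two Choices}

The key, or ball, $x$ goes to the less loaded of bin $h_0(x)$ in the first
table and bin $h_1(x)$ in the second. Its \emph{height} is the load of the
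chosen bin just after the insertion. A bin of load $\ell$ thus holds exactly
one ball of each height $1,\dots,\ell$. We use only one consequence of the
insertion rule:
\begin{equation}\label{eq:height}
  \text{once a ball has been placed at a height greater than $\ell$, both of
  its bins have load at least $\ell$.}
\end{equation}

\subsection{Graph terminology}

The \emph{hash graph} is the bipartite multigraph on the $2n$ bins in which
each key is an edge between its two bins. For a set $S$ of keys, $V(S)$ is the
set of their endpoints. We call a nonempty $S$ \emph{connected} if the graph
$(V(S),S)$ is connected. In that case $|V(S)|\le|S|+1$.

\section{Maximum load with high probability}\label{sec:whp}

We insert the keys in batches and show that each batch adds $O(\log\log n)$ to
the maximum load. Throughout, $k\ge1$ is a constant integer and
\[
  K=ck^{c-1},\qquad M=n/8.
\]
We may assume that $n$ is large, and in particular that $n\ge8$ and
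$k\lg n<2n$. The following is all that we need from a batch.

\begin{definition}
A set $X$ of keys is \emph{tame} under $h_0,h_1$ if every connected independent
set $S\subseteq X$ satisfies
\[
  \text{(a)}\ \ |S|<k\lg n,\qquad
  \text{(b)}\ \ |V(S)|>|S|-k,\qquad
  \text{(c)}\ \ |\spn S|\le K|S|.
\]
\end{definition}

The first lemma is deterministic.

\begin{lemma}\label{lem:load}
Whatever the initial loads are, inserting a tame set $X$ raises the maximum
load by less than $(2k)^c+4K\ceil{\lg\lg n}$.
\end{lemma}

\begin{proof}
Let $L_0$ and $L$ be the maximum loads before and after inserting $X$. All
other loads below are measured after the insertions. Put $R=\ceil{\lg\lg n}$
and $\ell_i=L-(2k)^c-4Ki$, and suppose for a contradiction that
$\ell_R\ge L_0$. Then every ball of height greater than $\ell_R$ belongs to
$X$. For $i=0,\dots,R$ we construct a connected independent set
$S_i\subseteq X$ such that
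\[
  |S_i|\ge 2^{i+1}k
  \qquad\text{and}\qquad
  \text{every bin of $V(S_i)$ has load at least $\ell_i$.}
\]
The set $S_R$ then contradicts (a).

Let $S_0$ be a maximal independent subset of the $(2k)^c$ highest balls in a
fullest bin. It spans all these balls, so $|S_0|\ge2k$ by~\eqref{eq:box}. It is
connected because its edges share that bin. Its balls have height greater than
$\ell_0$, so the load condition follows from~\eqref{eq:height}.

Given $S_i$ with $i<R$, let $Y$ be the set of balls stored in the bins of
$V(S_i)$ at heights $\ell_{i+1}+1,\dots,\ell_i$. Each of these bins contributes
$4K$ balls, and no ball is stored twice. By (b) and $|S_i|\ge2k$,
\[
  |Y|=4K|V(S_i)|>4K(|S_i|-k)\ge 2K|S_i|.
\]
Extend $S_i$ to a maximal independent subset $S_{i+1}$ of $S_i\cup Y$. Every
edge of $Y$ has an endpoint in $V(S_i)$, so $S_{i+1}$ is connected, and the
load condition again follows from~\eqref{eq:height}. Finally,
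$Y\subseteq\spn{S_{i+1}}$, so (c) gives $K|S_{i+1}|\ge|Y|>2K|S_i|$. Thus
$|S_{i+1}|>2|S_i|$.
\end{proof}

It remains to show that a batch is likely to be tame. If $|X|\le M$, then $X$
has at most
\[
  N_s=M^s/s!
\]
subsets of size $s$. The next lemma, proved in Section~\ref{sec:count}, says
that far fewer of them can violate (c).

\begin{lemma}\label{lem:count}
Let $|X|\le M$ and $s\ge1$. The number of independent sets $S\subseteq X$ with
$|S|=s$ and $|\spn S|>Ks$ is at most $N_s\cdot s^{(c+1)(k+1)}M^{-k/c}$.
\end{lemma}

\begin{lemma}\label{lem:tame}
A fixed set $X$ of at most $M$ keys is tame with probability
$1-O(n^{1-k/c})$.
\end{lemma}

\begin{proof}
Put $t=k\lg n$, an integer. Fix an independent set $S$ of size $1\le s\le t$
and an integer $0\le j\le s$, and let $a=s+1-j$. Consider a set of $a$ bins,
with $a_0$ in the first table and $a_1$ in the second. Since $S$ is
independent, this set contains $V(S)$ with probability
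$(a_0a_1/n^2)^s\le(a/2n)^{2s}$. There are $\binom{2n}{a}\le(2en/a)^a$ such
sets. Using $a\le s+1\le 2s$, we get
\begin{equation}\label{eq:few}
  \Pr\bigl[\,|V(S)|\le s+1-j\,\bigr]
  \le e^a\Bigl(\frac a{2n}\Bigr)^{s-1+j}
  \le p_s\Bigl(\frac sn\Bigr)^{j},
  \qquad\text{where }\ p_s=e^{s+1}\Bigl(\frac{s+1}{2n}\Bigr)^{s-1}.
\end{equation}
The case $j=0$ shows that $S$ is connected with probability at most $p_s$.
Since $N_s\le(en/8s)^s$ and $e^2<8$,
\begin{equation}\label{eq:master}
  N_s\,p_s
  \le e\Bigl(\frac{e^2}{16}\Bigr)^{s}\Bigl(1+\frac1s\Bigr)^{s}\frac{2n}{s+1}
  \le 8n\,2^{-s}.
\end{equation}
If $X$ is not tame, one of three cases occurs. In each we take a union bound
over $S$ and apply~\eqref{eq:master}.

\medskip\noindent
\textbf{Case 1: Some connected independent set violates (a).}
Growing a subset of it one edge at a time, we find a connected independent set
of size exactly $t$. This has probability at most $N_tp_t\le 8n^{1-k}$.
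\hfill$\Diamond$

\medskip\noindent
\textbf{Case 2: Some connected independent set of size $s<t$ violates (b).}
Then $1\le|V(S)|\le s-k$, so~\eqref{eq:few} applies with $j=k+1$. The
probability is at most
\[
  \sum_{k<s<t}N_s\,p_s\Bigl(\frac sn\Bigr)^{k+1}
  \le 8n^{-k}\sum_{s\ge1}s^{k+1}2^{-s}=O(n^{-k}).
  \tag*{$\Diamond$}
\]

\noindent
\textbf{Case 3: Some connected independent set of size $s<t$ violates (c).}
Which independent sets violate (c) does not depend on the hash functions.
Lemma~\ref{lem:count} counts them, and each is connected with probability at
most $p_s$. The probability is therefore at most
\[
  \sum_{1\le s<t}N_s\,s^{(c+1)(k+1)}M^{-k/c}\,p_s
  \le 8nM^{-k/c}\sum_{s\ge1}s^{(c+1)(k+1)}2^{-s}=O(n^{1-k/c}).
  \tag*{$\Diamond$}
\]
Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\ceil{c(\gamma+1)}$, so that $n^{1-k/c}\le n^{-\gamma}$. Cut the key
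sequence into $\ceil{8m/n}=O(1)$ consecutive batches of at most $M$ keys. By
Lemma~\ref{lem:tame} and a union bound, all batches are tame with probability
$1-O(n^{-\gamma})$. When they are, Lemma~\ref{lem:load} applies to each batch
in turn and gives the stated bound.
\end{proof}

\section{Proof of the structural lemma}\label{sec:count}

We first partition $X$ into small groups. The \emph{frequency} of a position
character is the number of keys of $X$ that contain it. Assign every key of $X$
to its least frequent position character, with ties resolved in any fixed way.
The \emph{group} $G_\alpha$ consists of the keys assigned to $\alpha$.

\begin{lemma}[cf.~\cite{PT}]\label{lem:groups}
If $|X|\le M$, then every group has at most $M^{1-1/c}$ keys.
\end{lemma}

\begin{proof}
Let $\alpha$ have frequency $f\ge1$. Then $|G_\alpha|\le f$, which suffices if
$f\le M^{1-1/c}$. Suppose that $f$ is larger. Every position character of a key
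in $G_\alpha$ has frequency at least $f$, and each position has at most
$M/f\le M^{1/c}$ such characters. As the position of $\alpha$ is fixed,
$|G_\alpha|\le (M^{1/c})^{c-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $S$ be independent with $|S|=s$ and $|\spn S|>Ks=cs\cdot k^{c-1}$. The keys
of $\spn S$ use only the at most $cs$ position characters of $S$, so they lie
in at most $cs$ groups. Some group $G_\alpha$ therefore contains more than
$k^{c-1}$ of them. These keys share $\alpha$, so by~\eqref{eq:box} a maximal
independent subset of them has more than $k$ elements. Hence there is an
independent set $Z\subseteq\spn S\cap G_\alpha$ of size $k+1$, and in
particular $s\ge k+1$.

Extend $Z$ to a basis of the span of $S$ by adding a set $B\subseteq S$ of
$s-k-1$ keys. Then $\spn S=\spn{Z\cup B}$. We count the possible $S$ by choosing
$Z$, $B$, and $S\setminus B$ in this order.
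\begin{itemize}
\item The first key of $Z$ determines the group. By Lemma~\ref{lem:groups},
  there are at most $M\cdot(M^{1-1/c})^k=M^{k+1-k/c}$ choices for $Z$.
\item There are at most $M^{s-k-1}/(s-k-1)!\le N_s\,s^{k+1}M^{-k-1}$ choices
  for $B$.
\item The $k+1$ keys of $S\setminus B$ lie in the already determined set
  $\spn{Z\cup B}$. By~\eqref{eq:box}, there are at most $s^{c(k+1)}$ choices
  for them.
\end{itemize}
The product of the three bounds is $N_s\cdot s^{(c+1)(k+1)}M^{-k/c}$.
\end{proof}

\end{document}
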